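\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\FI}{\mathcal{FI}^{u,T}}

\begin{document}
\title{A short proof of percolation for the Finitary Random Interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and elementary proof of the theorem of Procaccia, Ye and Zhang that finitary random interlacements $\FI$ in $\zd$, $d\ge 3$, have exactly one infinite cluster when $T$ is large and none when $T$ is small, whatever the level $u>0$. The infinite cluster is grown by attaching boxes to it one at a time. This requires a single estimate, on the probability that one random walk hits a deterministic set, which we derive from the local central limit theorem.
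\end{abstract}

\maketitle

\section{Introduction}
\label{sec intro}

Finitary random interlacements (FRI) are a variant of Sznitman's random interlacements \cite{Sz} in which all trajectories are finite. They were defined by Bowen \cite{Bo} in his work on the Gaboriau--Lyons problem. Each vertex of $\zd$ emits a Poisson number of simple random walks, with mean $2du/(T+1)$, and each walk is stopped after a geometric number of steps, with mean $T$. The vertices and edges used by these walks form a random graph $\FI$, whose connected components are called clusters. We assume $d\ge3$ throughout.

As $T$ grows the walks become longer but also fewer, so it is not evident that they eventually percolate. Bowen showed that they do on non-amenable groups, and asked about amenable ones. For $\zd$ the question was settled by Procaccia, Ye and Zhang \cite{PYZ}, who proved the two theorems below with unspecified $T_0$ and $T_1$. Our purpose is to give a simpler proof.

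\begin{theorem}[Supercritical Phase]
\label{main1}
Let $u>0$. There is $T_1=T_1(u,d)<\infty$ such that, whenever $T>T_1$, almost surely $\FI$ has exactly one infinite cluster. One may take $T_1=C(d)\max\{1,u^{-2d/(d-2)}\}$.
\end{theorem}

\begin{theorem}[Subcritical Phase]
\label{main2}
Let $u>0$ and $T_0=1/(4du)$. Whenever $0<T<T_0$, almost surely every cluster of $\FI$ is finite.
\end{theorem}

\begin{remark}
As in \cite{PYZ}, connections use only edges crossed by the walks. Theorem \ref{main1} also holds for site percolation on the visited vertices; see Remark \ref{rem site}.
\end{remark}

The main point is the existence of an infinite cluster, and the idea is the following. Divide $\zd$ into boxes of side $L=\lfloor\sqrt T\rfloor$. Suppose that a connected set with at least $L$ vertices meets some box. Then, \emph{whatever its shape}, it is very likely to be hit by one of the walks that start in a given neighboring box. After adding this walk we have a larger connected set, and it meets the new box because the walk starts there. So the step can be repeated, and nothing has to be checked about the new walk. We define this step in Section \ref{sec def}, estimate its probability in Section \ref{sec high}, and iterate it in Section \ref{sec renormal}. Uniqueness is proved in Section \ref{sec unique}, and Theorem \ref{main2} in Section \ref{sec sub}.

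In \cite{PYZ}, existence is obtained by splitting the process into $d-1$ independent layers, coupling them with random interlacements, and using estimates from \cite{RS} to build and then join clusters of large capacity. The influence of distant walks is then bounded, so that the domination theorem of \cite{LSS} applies. None of these steps is needed here. The arguments closest to ours are those of Cai and Zhang \cite[Section 5]{CZ2} and, for Wiener sausages, of Erhard and Poisat \cite[Section 4]{EP}. Both explore boxes of diffusive size one after another, in the manner of Grimmett and Marstrand \cite{GM}, and we keep this framework. They determine the order of the percolation threshold (see \cite{BCLRZ,3D} for its asymptotics), and for this they use estimates on the capacity of random trajectories. What we add is the observation that Theorem \ref{main1} needs no such estimate: connectedness alone makes the growing cluster a large enough target at every step. In return, our $T_1$ is not of optimal order as $u\to0$.

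The last two sections use known methods, and are written out to keep the proof complete. Section \ref{sec unique} is the Burton--Keane argument \cite{BK}, in the standard form that only ever adds edges (see \cite{GKN}). This avoids the rerouting of trajectories in \cite{PYZ}. Insertion tolerance of FRI was noted in \cite{Bo}, and uniqueness for all parameters appears in \cite{CXZ}. Section \ref{sec sub} is a path-counting form of the branching bound in \cite[Lemma 1.6]{RR}.

\subsection{Open problems}
The law of $\FI$ is not monotone in $T$ \cite{CXZ}, so the two theorems do not produce a single critical value of $T$. Such a value exists for large $u$ \cite{CZ1}; we do not know whether it exists for every $u$. Also, our proof uses the box structure of $\zd$. It would be interesting to find an equally short argument for all transient Cayley graphs.

\section{Preliminaries on Finitary Random Interlacements}
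\label{sec prelim}

The letters $c$ and $C$ stand for positive constants that depend only on $d$ and may change between occurrences. Under $P_x$, let $(X_n)_{n\ge0}$ be a simple random walk from $x$, and let $\tau$ be an independent random variable with
$$
P_x(\tau\ge n)=\Big(\frac{T}{T+1}\Big)^n,\qquad n=0,1,2,\dots
$$
We write $p_n(x,y)=P_x(X_n=y)$, and $P_x^{(T)}$ for the law of the finite path $(X_0,\dots,X_\tau)$.

\begin{definition}
\label{def FRI}
Independently for each $x\in\zd$, take a Poisson number, with mean $2du/(T+1)$, of independent paths with law $P_x^{(T)}$. We call these paths the \emph{walks}. The graph $\FI$ consists of all vertices they visit and all edges they cross.
\end{definition}

For a finite nearest-neighbor path $w$, let $N_w$ be the number of walks equal to $w$. By Poisson thinning, the $N_w$ are independent Poisson variables with means
$$
\nu(w):=\frac{2du}{T+1}\,P^{(T)}_{w(0)}(\{w\})>0 .
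$$

We will use three textbook facts and no other outside results.
\begin{enumerate}
\item[(F1)] By the local central limit theorem \cite[Theorem 1.2.1]{La}, $p_n(x,y)\le Cn^{-d/2}$ for all $n\ge1$ and $x,y\in\zd$, and
$$
p_n(x,y)+p_{n+1}(x,y)\ge cn^{-d/2}\qquad\text{if } n\ge C \text{ and } |x-y|_\infty\le 3\sqrt n .
$$
\item[(F2)] There is $p=p(d)\in(0,1)$ such that, in Bernoulli site percolation on $\zd$ with parameter $p$, the cluster of the origin is infinite with positive probability \cite[Sections 1.4 and 1.6]{Gr}. We fix this $p$.
\item[(F3)] An i.i.d.\ family indexed by $\zd$ is ergodic under translations. Hence, by Definition \ref{def FRI}, the number of infinite clusters of $\FI$ is almost surely a constant.
\end{enumerate}

\section{Definition of Attached Boxes}
\label{sec def}

Let $T\ge1$ and $L:=\lfloor\sqrt T\rfloor$. We partition $\zd$ into the boxes
$$
Q_z:=Lz+\{0,\dots,L-1\}^d,\qquad z\in\zd .
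$$
Let $\omega_z$ be the finite collection of walks that start in $Q_z$. The collections $\omega_z$, $z\in\zd$, are independent, however far the walks travel.

\begin{definition}
\label{def attach}
Let $K$ be a subgraph of $\zd$. We say that $Q_z$ is \emph{attached} to $K$ if some walk in $\omega_z$ visits a vertex of $K$. For deterministic $K$, the probability of this event is denoted by $q_z(K)$.
\end{definition}

\section{$Q_z$ is Attached with High Probability}
\label{sec high}

In this section, we prove the estimate that drives the construction.

\begin{theorem}
\label{attach}
Let $T\ge C$, and let $y,z\in\zd$ be neighbors. If $K$ is a connected subgraph of $\zd$ that has at least $L$ vertices and meets $Q_y$, then
$$
q_z(K)\ge 1-\exp\big(-c\,u\,L^{1-2/d}\big).
$$
\end{theorem}

We first consider a single walk. For $A\subset\zd$, let $H_A:=\inf\{n\ge0:X_n\in A\}$.

\begin{lemma}
\label{hit}
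Let $T\ge C$ and $x\in\zd$, and let $A$ be any set of $L$ vertices in $x+[-3L,3L]^d$. Then
$$
P_x(H_A\le\tau)\ge cL^{3-d-2/d}.
$$
\end{lemma}

\begin{proof}
Let $V$ be the number of times $n\in[0,\tau]$ at which $X_n\in A$. Since
$P_x(\tau\ge 2L^2)\ge(1+1/T)^{-2T}\ge e^{-2}$, the lower bound in (F1) gives
$$
E_x[V]\ge e^{-2}\sum_{a\in A}\sum_{n=L^2}^{2L^2}p_n(x,a)\ge cL^{3-d}.
$$
The upper bound in (F1), together with $d\ge3$, shows that for every $a\in A$,
$$
\sum_{n\ge0}P_a(X_n\in A)\le 1+L^{2/d}+CL\sum_{n>L^{2/d}}n^{-d/2}\le CL^{2/d}.
$$
By the strong Markov property at $H_A$, it follows that $E_x[V]\le P_x(H_A\le\tau)\cdot CL^{2/d}$. Comparing the two bounds on $E_x[V]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attach}]
Start from a vertex of $K$ in $Q_y$, and add neighboring vertices of $K$ one at a time until a connected set $A$ of exactly $L$ vertices is reached. Each vertex of $A$ is within $\ell^\infty$ distance $L$ of the first one, and hence within $3L$ of every $x\in Q_z$. The number of walks in $\omega_z$ that visit $A$ is Poisson. By Lemma \ref{hit} and $T+1\le5L^2$, its mean is
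$$
\frac{2du}{T+1}\sum_{x\in Q_z}P_x(H_A\le\tau)\ge c\,u\,L^{-2}\cdot L^d\cdot L^{3-d-2/d}=c\,u\,L^{1-2/d}.
$$
If this number is not zero, then $Q_z$ is attached to $K$.
\end{proof}

\section{Renormalization and proof of Theorem \ref{main1}}
\label{sec renormal}

Let $T>T_1:=C\max\{1,u^{-2d/(d-2)}\}$, with $C$ so large that Theorem \ref{attach} applies and its lower bound is at least $p$. Let $(U_z)_{z\in\zd}$ be i.i.d.\ uniform variables on $[0,1]$, independent of the walks. Fix a self-avoiding path $w_0$ with $L$ vertices that starts at the origin, and condition on $\{N_{w_0}\ge1\}$. This event has positive probability and depends only on $\omega_0$.

We now grow a graph $K$ while labeling the sites $z\in\zd$ open or closed. Initially $K$ is the trace of $w_0$, the site $0$ is open, and all other sites are unlabeled. As long as some unlabeled site has an open neighbor, let $z$ be the first such site in a fixed enumeration of $\zd$, and proceed as follows.
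\begin{itemize}
\item If $Q_z$ is attached to $K$ and $U_z\le p/q_z(K)$, label $z$ open and add to $K$ the walks of $\omega_z$ that visit $K$.
\item Otherwise, label $z$ closed and leave $K$ unchanged.
\end{itemize}
At every stage, $K$ is a connected subgraph of $\FI$ with at least $L$ vertices. It also meets $Q_y$ for every open site $y$, since it contains a walk that starts in $Q_y$. Therefore Theorem \ref{attach} gives $q_z(K)\ge p$ at every step.

The next site $z$ and the current graph $K$ are determined by the pairs $(\omega_y,U_y)$ at the sites already labeled. Given these, the pair $(\omega_z,U_z)$ still has its original law, so $z$ is labeled open with conditional probability exactly
$$
q_z(K)\cdot\frac{p}{q_z(K)}=p.
$$
Thus the labels have the same law as when the same rule is used to explore Bernoulli site percolation with parameter $p$, conditioned on the origin being open. By (F2), with positive probability infinitely many sites are labeled open. In that case the cluster of $\FI$ containing $w_0$ meets infinitely many disjoint boxes, and is infinite.

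By (F3), $\FI$ has an infinite cluster almost surely. Together with Theorem \ref{unique} below, this proves Theorem \ref{main1}. \qed

\section{Uniqueness of Infinite Cluster}
\label{sec unique}

\begin{theorem}
\label{unique}
For all $u,T>0$, almost surely $\FI$ has at most one infinite cluster.
\end{theorem}

\begin{proof}
Write $G=\FI$. We regard a cube $B=[-r,r]^d\cap\zd$, $r\ge1$, as a graph with all its lattice edges. Let $D$ be the event that $N_w\ge1$ for every one-step path $w$ in $B$. Then $P(D)>0$, and $G=G\cup B$ on $D$. Moreover, $G\cup B$ is a function of the remaining variables $N_w$, so it is independent of $D$. Hence, for every measurable set $\mathcal A$ of graphs,
\begin{equation}
\label{insert}
P(G\in\mathcal A)\ge P(D)\,P(G\cup B\in\mathcal A).
\end{equation}

By (F3), the number of infinite clusters of $G$ is almost surely a constant $k$. Suppose that $2\le k<\infty$, and choose $B$ so large that it meets two infinite clusters with positive probability. On that event $G\cup B$ has fewer than $k$ infinite clusters. By \eqref{insert} the same is true of $G$ with positive probability, a contradiction.

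Suppose next that $k=\infty$. Call a translate $B'$ of $B$ a \emph{trifurcation} if $B'\subset G$ and deleting the vertices of $B'$ from its cluster leaves at least three infinite components. Choose $B$ so large that it meets three infinite clusters with positive probability. On that event $B$ is a trifurcation of $G\cup B$. So, by \eqref{insert}, it is a trifurcation of $G$ with some probability $\delta>0$.

Let $\Lambda$ be a cube tiled by $n^d$ disjoint translates of $B$, and let $\partial\Lambda$ be its outer vertex boundary. Restrict $G$ to $\Lambda\cup\partial\Lambda$ and contract each tile that is a trifurcation to a single vertex. Each contracted tile is connected to three vertices of $\partial\Lambda$, one in each of three of its infinite components. It separates these vertices from one another, because the other contracted tiles are connected in $G$ and disjoint from it. Now take a spanning tree of each component of the contracted graph, and repeatedly delete leaves that are not in $\partial\Lambda$. In the remaining forest all leaves lie in $\partial\Lambda$, and every contracted tile has degree at least three. A finite forest has at least as many leaves as vertices of degree three or more. Taking expectations, we obtain
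$$
\delta n^d\le|\partial\Lambda|=2d\big((2r+1)n\big)^{d-1},
$$
which is false for large $n$. Hence $k\le1$.
\end{proof}

\begin{remark}
\label{rem site}
The same proof applies if $G$ and $G\cup B$ are replaced by the subgraphs of $\zd$ induced by their vertex sets. An infinite cluster of $G$ lies in an infinite cluster of the induced graph, so Theorem \ref{main1} holds for site percolation as well.
\end{remark}

\section{Subcritical Phase}
\label{sec sub}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $|w|$ be the number of distinct vertices of a path $w$. Exactly $|w|$ translates of $w$ pass through any given vertex $x$. Since $E_0[\tau(\tau+1)]=2T(T+1)$, we get
$$
\sum_{w\ni x}\nu(w)\big(|w|-1\big)=\sum_{w:\,w(0)=0}\nu(w)\,|w|\big(|w|-1\big)\le\frac{2du}{T+1}\,E_0[\tau(\tau+1)]=4duT .
$$

If a vertex $y\ne0$ is connected to $0$ in $\FI$, then there are vertices $0=x_0,x_1,\dots,x_n=y$ and paths $w_1,\dots,w_n$ such that $N_{w_i}\ge1$ and $x_{i-1},x_i\in w_i$ for each $i$. When $n$ is minimal, the paths $w_i$ are distinct and $x_i\ne x_{i-1}$ for each $i$. The probability that $n$ given distinct paths all occur is at most $\prod_i\nu(w_i)$. Summing over $(w_n,x_n),\dots,(w_1,x_1)$, in this order, gives
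$$
E\,\big|\{y\neq0:\ y\text{ is connected to }0\}\big|\le\sum_{n\ge1}(4duT)^n,
$$
which is finite for $T<1/(4du)$. By translation invariance, almost surely all clusters are then finite.
\end{proof}

\end{document}
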